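\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[totalwidth=14.5cm,totalheight=22.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{principal}{Theorem}
\renewcommand{\theprincipal}{\Alph{principal}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Domination and maximal systoles]{Domination and the maximal systole of hyperbolic surfaces with many cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

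\begin{abstract}
Starting from a domination principle that Diaf, Mesbah and Sagman used for harmonic maps, we study the largest systole of a hyperbolic surface of genus $g$ with $n$ cusps. We prove that it equals $4\log(12g/n)+o(1)$ whenever $g/n$ and $n/g^{2/3}$ tend to infinity. Thus Schmutz Schaller's upper bound is asymptotically attained at every signature in this range. We also show that the bound is asymptotically attained when $g$ and $n/g$ tend to infinity, and that it is not when $12g/n$ tends to a finite limit that is not an integer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a hyperbolic surface, always assumed connected, oriented, complete and of finite area. We say that $X$ has \emph{signature} $(g,n)$ if it has genus $g$ and $n$ cusps. The \emph{systole} $\sys(X)$ is the length of a shortest closed geodesic, and we set
$$\sys(g,n)=\sup\{\sys(X): X \text{ has signature } (g,n)\}.$$
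Determining this function is the hyperbolic counterpart of Hermite's problem for lattices, and it is open for all but very special signatures (see the introduction of \cite{LP}).

For closed surfaces, even the leading term is unknown. An area argument gives the upper bound $2\log g+O(1)$, and Buser and Sarnak \cite{BS} reached $\frac43\log g-O(1)$ along a sparse sequence of genera. In arbitrary large genus, Katz--Sabourau \cite{KS}, Liu--Petri \cite{LP} and Cai \cite{Cai} obtained the leading constants $\frac{19}{120}$, $\frac29$ and $1$ respectively.

In the presence of cusps, the relevant parameter is
$$\tau=\tau(g,n)=6+\frac{12(g-1)}{n},$$
the average valence of a cusp in an ideal triangulation. Schmutz Schaller \cite[Theorem 14]{Sch} proved that, for $n\geq 2$ and $(g,n)\neq(0,3)$,
\begin{equation}\label{eq: Schmutz}
\sys(g,n)\leq 4\arccosh(\tau/2)
\end{equation}
(see also \cite{Ada}, \cite{Bav}). He also showed that the modular curves $X(N)$, for which $\tau=N$, achieve equality. Equality passes to the covers of $X(N)$ that are unramified at the cusps (see \cite{AM} for covers of maximal surfaces), but this reaches only a thin set of signatures. For a general signature, Balacheff, Makover and Parlier \cite{BMP} bounded $\sys(g,n)$ from below by a constant times $\log(g/(n+1))$. This has the order of magnitude of \eqref{eq: Schmutz}, but it does not identify the leading constant. On the other side, Fanoni and Parlier \cite[Theorem 1.2]{FP} proved that $\sys(g,n)\leq 2\log g+8$ for $g\geq1$, so \eqref{eq: Schmutz} cannot be sharp when $n=o(\sqrt g)$.

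In this paper, we determine $\sys(g,n)$ up to $o(1)$ for \emph{all} signatures with $n/g^{2/3}\to\infty$ and $g/n\to\infty$. Our surfaces are first built with singular metrics of the following kind.

\begin{defi}\label{def: branching}
Let $Y$ be a Riemann surface and let $m$ be a conformal metric on $Y$, given in charts by $e^{2u}|dz|^2$, where $u$ is locally integrable and continuous with values in $[-\infty,\infty)$.
\begin{enumerate}
\item We say that $m$ has \emph{branching measure} $\mu$ if $\mu$ is a non-negative Radon measure on $Y$ and, in every chart, $\Delta u=e^{2u}+\mu$ as distributions.
\item We say that a conformal metric $m'$ \emph{dominates} $m$ if $m\leq m'$ everywhere.
\end{enumerate}
\end{defi}

A hyperbolic metric has branching measure $0$. A branched hyperbolic metric with branching divisor $D$ has branching measure $2\pi\sum_pD(p)\delta_p$.

\subsection{Main results}
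We are guided by two questions.
\begin{enumerate}
\item\label{q1} How close is \eqref{eq: Schmutz} to the truth at an arbitrary signature with many cusps?
\item\label{q2} Can one change the signature of a surface without shortening its systole?
\end{enumerate}
Question (\ref{q2}) is treated in Section \ref{sec: intro surgery}. Our main answer to (\ref{q1}) is the following.

\begin{principal}\label{thmA}
There is an absolute constant $C$ such that, for all positive integers $g$ and $n$ with $g^{2/3}\leq n\leq g$,
$$\Big|\sys(g,n)-4\log\frac{12g}{n}\Big|\leq C\Big(\frac ng+\frac{g^2}{n^3}\Big).$$
In particular, $\sys(g,n)=4\log(12g/n)+o(1)$ as $g/n\to\infty$ and $n/g^{2/3}\to\infty$.
\end{principal}

For example, if $\frac23\leq\alpha<1$ and $n=\lceil g^\alpha\rceil$, then $\sys(g,n)/\log g\to4(1-\alpha)$. To our knowledge, the leading constant was not known, for all $g$, for any such $\alpha$.

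Theorem \ref{thmA} follows from a lower and an upper bound, both of which are valid in a wider range.

\begin{principal}\label{thmB}
There is an absolute constant $g_0$ such that, for all integers $N\geq6$, $n\geq1$ and
$$g\geq\frac{(N-6)n}{12}+5N^3+g_0,$$
there is a hyperbolic surface of signature $(g,n)$ with systole at least $4\arccosh(N/2)$.
\end{principal}

By \eqref{eq: Schmutz}, such a surface with $n\geq2$ must satisfy $g\geq 1+(N-6)n/12$. Thus the obvious necessary condition is also sufficient, up to an error that does not depend on $n$.

The upper bound sharpens \eqref{eq: Schmutz} when $\tau$ is not an integer. We write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{principal}\label{thmC}
For every hyperbolic surface $X$ of signature $(g,n)\neq(0,3)$ with $n\geq1$,
$$2\cosh\frac{\sys(X)}4\leq\tau-\frac{\|\tau\|}{36}.$$
\end{principal}

Together, Theorems \ref{thmB} and \ref{thmC} also apply to the signatures with bounded $\tau$.

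\setcounter{corx}{2}
\begin{corx}\label{corC}
Consider a sequence of signatures with $g\to\infty$ and $\tau\to t<\infty$.
\begin{enumerate}
\item If $t=6$, that is, if $n/g\to\infty$, then $\sys(g,n)\to4\arccosh3$.
\item If $t\notin\Z$, then every limit point of $2\cosh(\sys(g,n)/4)$ lies between $\lfloor t\rfloor$ and $t-\|t\|/36$. In particular, \eqref{eq: Schmutz} is not asymptotically sharp.
\end{enumerate}
\end{corx}

\subsection{Domination and surgery}\label{sec: intro surgery}
We take our starting point from Diaf, Mesbah and Sagman \cite{DMS}. Extending an inequality of Deroin and Tholozan \cite{DT}, they prove that two solutions of the Bochner equation with the same Hopf differential are ordered as soon as their divisors are \cite[Proposition 3.2]{DMS}. This gives them a recipe for building a dominating object: keep the Riemann surface and delete part of the divisor. When the Hopf differential vanishes and the whole divisor is deleted, their inequality says that a branched hyperbolic metric is dominated by the smooth hyperbolic metric in its conformal class.

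We follow this recipe with measures in place of divisors. The comparison that we need, Proposition \ref{prop: domination}, is a form of the classical lemma of Ahlfors \cite{Ahl}. It allows us to cut and paste freely, provided that the defect of the resulting metric is a non-negative measure, since deleting that measure shortens no curve. We obtain two answers to (\ref{q2}).

\begin{principal}\label{thmD}
\leavevmode
\begin{enumerate}
\item \emph{(Gluing.)} Let $s\geq7$, and let $X_1$, $X_2$ be hyperbolic surfaces of signatures $(g_1,n_1)$, $(g_2,n_2)$, with $n_1,n_2\geq1$. If $\sys(X_1)\geq s$ and $\sys(X_2)\geq\max\{s,9\}$, then there is a hyperbolic surface of signature $(g_1+g_2,n_1+n_2-2)$ with systole at least $s$.
\item \emph{(Filling.)} Let $X$ be a hyperbolic surface with $\sys(X)\geq s$, where $\cosh(s/4)>\pi$, and define $R>0$ by $\cosh R=\cosh(s/4)/\pi$. Let $Y$ be a Riemann surface of negative Euler characteristic obtained by filling in any set of cusps of $X$. Then the hyperbolic metric of $Y$ satisfies
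$$\sys(Y)\geq\frac{R\tanh R}{R+\log(\pi/2)}\,s.$$
As $s\to\infty$, the right hand side is $s-4\log(\pi/2)+o(1)$.
\end{enumerate}
\end{principal}

In (1), the branching measure is carried by a circle, and in (2) it is spread over the complement of the filled cusp neighbourhoods. Cut-and-paste inequalities between maximal systoles were proved earlier, by other methods, in \cite{AM}. The idea of controlling a cusp filling through the Ahlfors lemma is due to Brooks \cite{Bro}. What we add in (2) is an explicit comparison metric, for which the loss is a bounded additive constant.

For Theorem \ref{thmB}, we place almost all of the cusps on a cover of $X(N)$, and we correct the signature by gluing on a second surface. The correcting surface is assembled from thirteen modular curves of prime level, and it is only there that cusps are filled. It has systole to spare, and the gluing loses nothing. This is why the error in Theorem \ref{thmA} is $o(1)$ rather than $O(1)$.

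\subsection{Future directions}
Our results leave two ranges unsettled.

\subsubsection{Fewer cusps}
We do not know whether the formula of Theorem \ref{thmA} persists for $n$ between $g^{1/2}$ and $g^{2/3}$. This amounts to lowering the term $N^3$ in Theorem \ref{thmB}. By \cite[Theorem 1.2]{FP}, it cannot be replaced by $o(N^2)$.

\subsubsection{Linearly many cusps}
In Corollary \ref{corC}(2), we do not determine the limit, nor do we show that it exists. We also do not know whether \eqref{eq: Schmutz} is asymptotically sharp when $\tau$ tends to an integer from below.

\subsection{Outline of the paper}
Section \ref{sec2} collects facts about horoballs, modular curves and primes. In Section \ref{sec3}, we prove the domination inequality and Theorem \ref{thmD}. Section \ref{sec4} contains the proof of Theorem \ref{thmB}. In Section \ref{sec5}, we prove Theorem \ref{thmC}, using only Lemma \ref{lem: horoballs}, and then deduce Theorem \ref{thmA} and Corollary \ref{corC}.

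\section{Preliminaries on cusped surfaces}\label{sec2}
We use the upper half-plane model $\HH=\{x+iy:y>0\}$. A closed curve on a hyperbolic surface $X$ is \emph{essential} if it is neither contractible nor homotopic into a cusp. Every essential curve has length at least $\sys(X)$.

\subsection{Horoballs}
Write $X=\Gamma\backslash\HH$. For a parabolic fixed point $\xi$ of $\Gamma$ and $\ell>0$, let $H_\xi(\ell)$ be the closed horoball centered at $\xi$ whose boundary has length $\ell$ modulo the stabilizer of $\xi$. Distances to and between horoballs are signed. In particular, two horoballs have disjoint interiors exactly when their distance is non-negative. The estimates below are standard (compare \cite{Ada} and \cite[Lemma 2.1]{FP}).

\begin{lemma}\label{lem: horoballs}
Suppose that $X$ is not the thrice-punctured sphere and that $\sys(X)\geq s>0$. Let $\xi\neq\eta$ be parabolic fixed points.
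\begin{enumerate}
\item For $L=2\cosh(s/4)$, the horoballs $H_\xi(L)$ and $H_\eta(L)$ have disjoint interiors. If $\sys(X)>s$, they are disjoint.
\item If $\eta\in\Gamma\xi$, then for every $\ell>0$ the distance between $H_\xi(\ell)$ and $H_\eta(\ell)$ is at least $2\log\big(4\sinh^2(s/4)/\ell\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize so that $\xi=\infty$, with stabilizer generated by $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $H_\infty(\ell)=\{y\geq1/\ell\}$.

For (1), we may also assume that $\eta=0$, with stabilizer generated by $B=\left(\begin{smallmatrix}1&0\\-\kappa&1\end{smallmatrix}\right)$, $\kappa>0$. The trace of $AB$ is $2-\kappa$, and $\Gamma$ has no elliptic elements, so $\kappa\geq4$. If $\kappa=4$, then $A$ and $B$ generate a conjugate of $\Gamma(2)$. The thrice-punctured sphere then covers $X$, with degree one because $X$ has area at least $2\pi$, and this case is excluded. Hence $AB$ is hyperbolic, and
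$$\kappa-2\geq2\cosh(\sys(X)/2)\geq2\cosh(s/2)=L^2-2.$$
The horoball $H_0(L)$ has Euclidean diameter $L/\kappa$, so its distance to $H_\infty(L)$ is $\log(\kappa/L^2)$. Both assertions follow.

For (2), write $\eta=\gamma\infty$ with $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ and $c>0$. The trace of $A^k\gamma$ is $a+d+kc$, which lies in $(2,2+c]$ for some $k\in\Z$. Therefore $c\geq2\cosh(s/2)-2=4\sinh^2(s/4)$. The horoball $H_\eta(\ell)=\gamma H_\infty(\ell)$ has diameter $\ell/c^2$, so its distance to $H_\infty(\ell)$ is $2\log(c/\ell)$.
\end{proof}

\subsection{Modular curves and covers}
For $N\geq3$, let $X(N)=\Gamma(N)\backslash\HH$, where $\Gamma(N)$ is the principal congruence subgroup of level $N$. We do not compactify $X(N)$. Its signature $(g_N,\nu_N)$ is given by
\begin{equation}\label{eq: signature}
\nu_N=\frac{N^2}2\prod_{p\mid N}\Big(1-\frac1{p^2}\Big),\qquad g_N=1+\frac{(N-6)\nu_N}{12}
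\end{equation}
(see \cite[Section 1.6]{Shi}). For a prime $p\geq3$, this reads
\begin{equation}\label{eq: prime signature}
\nu_p=\frac{p^2-1}2,\qquad g_p=\frac{p^3-6p^2-p+30}{24}.
\end{equation}
A matrix $I+NB$ of determinant one has trace $2-N^2\det B$. Thus the hyperbolic elements of $\Gamma(N)$ have trace at least $N^2-2$ in absolute value, and
\begin{equation}\label{eq: modular systole}
\sys(X(N))\geq2\arccosh\frac{N^2-2}2=4\arccosh\frac N2.
\end{equation}

\begin{lemma}\label{lem: covers}
Let $X$ have signature $(g,n)$ with $g\geq1$. For all integers $k\geq1$ and $0\leq q\leq n/2$, there are hyperbolic surfaces of signatures
$$(1+k(g-1),\,kn)\qquad\text{and}\qquad(2g-1+q,\,2n-2q)$$
with systole at least $\sys(X)$.
\end{lemma}
\begin{proof}
The group $H_1(X;\Z)$ is generated by the handle classes $a_1,b_1,\dots,a_g,b_g$ and the peripheral classes $c_1,\dots,c_n$, with the single relation $\sum c_j=0$. For the first surface, map $a_1$ to $1\in\Z/k\Z$ and the other generators to $0$. For the second, map $a_1,c_1,\dots,c_{2q}$ to $1\in\Z/2\Z$ and the other generators to $0$. The associated connected covers have $kn$ and $2n-2q$ cusps, and their genera are read off from the Euler characteristic. Passing to a cover does not decrease the systole.
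\end{proof}

\subsection{Sums of cubes of primes}
Our one input from analytic number theory is the case of thirteen cubes in a theorem of Wei and Wooley.

\begin{theorem}[Wei--Wooley {\cite[Theorem 1.1]{WW}}]\label{thm: WW}
Let $\varepsilon>0$. Every sufficiently large odd integer $M$ can be written as $M=p_1^3+\dots+p_{13}^3$, where the $p_j$ are primes with $|p_j-P|\leq P^{4/5+\varepsilon}$ and $P=(M/13)^{1/3}$.
\end{theorem}

We will use only that $p_j=(1+o(1))P$.

\section{Branching measures and domination}\label{sec3}
This section is devoted to Theorem \ref{thmD}. For each of the two parts, we construct a metric with a branching measure and estimate the lengths of curves in that metric.

\subsection{Domination inequality}
The argument below is the maximum principle argument of \cite{Ahl} and \cite[Proposition 3.2]{DMS}. We include it because our metrics are not smooth and our surfaces are not compact.

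\begin{prop}\label{prop: domination}
Let $Y$ be a Riemann surface with a complete conformal metric $\sigma$ of curvature $-1$. Then $\sigma$ dominates every conformal metric $m$ on $Y$ that has a branching measure.
\end{prop}
\begin{proof}
Lift $m$ to the universal cover, the unit disc, and write it as $e^{2u}|dz|^2$. For $r<1$, the function $u_r=\log\frac{2r}{r^2-|z|^2}$ solves $\Delta u_r=e^{2u_r}$ on $\{|z|<r\}$. The difference $v=u-u_r$ tends to $-\infty$ as $|z|\to r$, so the open set $U=\{v>0\}$ is relatively compact in $\{|z|<r\}$. On $U$, the function $v$ is finite and continuous, and
$$\Delta v=e^{2u}-e^{2u_r}+\mu\geq0.$$
Thus $v$ is subharmonic on $U$ and vanishes on $\partial U$. By the maximum principle, $U$ is empty. Letting $r\to1$ gives $m\leq\sigma$.
\end{proof}

\subsection{Gluing two cusps}
Let $s$, $X_1$ and $X_2$ be as in Theorem \ref{thmD}(1), and put $s_1=s$ and $s_2=\max\{s,9\}$. Neither surface is the thrice-punctured sphere, whose systole is $2\arccosh3<7$. Choose one cusp of each $X_i$. By Lemma \ref{lem: horoballs}(2), the horoballs $H_\xi(s)$ over the chosen cusp of $X_i$ are at mutual distance at least
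$$d_i=2\log\frac{4\sinh^2(s_i/4)}{s}.$$

\begin{lemma}\label{lem: numerics}
We have $d_1,d_2>0$ and $d_1+d_2\geq s$.
\end{lemma}
\begin{proof}
Positivity follows from $4\sinh^2(s_i/4)\geq s^2/4>s$. Since $s\geq7$, we have $2\sinh(s_1/4)=(1-e^{-s/2})e^{s/4}\geq0.969\,e^{s/4}$. The function $2\sinh(t/4)/t$ is increasing and exceeds $1.04$ at $t=9$, so $2\sinh(s_2/4)\geq1.04\,s$. Multiplying gives $4\sinh(s_1/4)\sinh(s_2/4)\geq se^{s/4}$, which is equivalent to $d_1+d_2\geq s$.
\end{proof}

Let $X_i'$ be $X_i$ with the image of the interiors of these horoballs removed. Its boundary is an embedded horocycle of length $s$. Near the boundary, $X_i'$ has a coordinate $z_i\in\C/s\Z$ in which it is the region $\operatorname{Im}z_i\leq1$, with the metric $|dz_i|^2/(\operatorname{Im}z_i)^2$. We glue $X_1'$ to $X_2'$ along their boundaries, and we take
$$\zeta=z_1-\sqrt{-1}=\sqrt{-1}-z_2$$
as a holomorphic coordinate near the common boundary $c$. The result is a Riemann surface $Y$ of genus $g_1+g_2$ with $n_1+n_2-2$ punctures. It has negative Euler characteristic, and we denote its complete hyperbolic metric by $\sigma$.

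The metrics of $X_1'$ and $X_2'$ fit together into a continuous conformal metric $m$ on $Y$. Writing $\zeta=x+\sqrt{-1}\,t$, near $c$ we have $m=e^{2u}|d\zeta|^2$ with $u=-\log(1-|t|)$, and
$$\Delta u=e^{2u}+2\delta_0(t).$$
Hence $m$ has a branching measure, equal to twice arc length on $c$. By Proposition \ref{prop: domination}, $m\leq\sigma$.

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
Let $\gamma$ be a closed geodesic of $(Y,\sigma)$. It suffices to show that its $m$-length is at least $s$. Both $\gamma$ and $c$ are real analytic, so either $\gamma$ lies in one of the $X_i'$, or $c$ cuts it into finitely many arcs, each lying in some $X_i'$.

Lift such an arc to the universal cover of $X_i$. The lift avoids the interiors of the removed horoballs, and its endpoints lie on their boundaries. Call the arc \emph{long} if the endpoints lie on two different horoballs, and \emph{short} otherwise. A long arc in $X_i'$ has length at least $d_i$. If there are long arcs in both $X_1'$ and $X_2'$, we are done by Lemma \ref{lem: numerics}.

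For a short arc, normalize the horoball to be $\{y\geq1\}$. The lift stays in $\{y\leq1\}$, so it is at least as long as the segment of $\{y=1\}$ that joins its endpoints. Since $X_i'$ is a deformation retract of $X_i$, the arc is homotopic in $X_i'$, with fixed endpoints, to the image of this segment. So we can push every short arc into $c$ without increasing its length.

In the remaining cases, $\gamma$ is therefore homotopic in $Y$ to a curve $\gamma'$ that lies in a single $X_i'$ and has no greater $m$-length. As $\gamma$ is essential in $Y$, the curve $\gamma'$ is neither contractible in $X_i$ nor homotopic into a cusp of $X_i$ other than the chosen one. If $\gamma'$ is essential in $X_i$, its length is at least $\sys(X_i)\geq s$. Otherwise, it winds $k\neq0$ times around the chosen cusp. It then lifts to a path in $\{y\leq1\}$ from a point $z$ to $z+ks$, and its length is again at least $s$.
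\end{proof}

\subsection{Filling cusps}
Let $X$, $Y$, $s$ and $R$ be as in Theorem \ref{thmD}(2), and let $\sigma_X$ and $\sigma$ be the hyperbolic metrics of $X$ and $Y$. The claimed bound is continuous in $s$, so we may assume that $\sys(X)>s$. Set
$$L=2\cosh(s/4),\qquad a=\frac{2\pi}L=\frac1{\cosh R},$$
and define $b>0$ by $\tanh b=a$. Note that $\sinh b=1/\sinh R$.

By Lemma \ref{lem: horoballs}(1), the cusps of $X$ have disjoint embedded closed neighbourhoods, each isometric to $\{z\in\C/L\Z:y\geq1\}$ with the metric $|dz|^2/y^2$. For a filled cusp, we call this neighbourhood, together with the added point, a \emph{cap}. Define a conformal metric on $Y$ by
$$m=\begin{cases}(\tanh R)^2\,\sigma_X&\text{outside the caps,}\\[1mm]
\dfrac{a^2\,|dz|^2}{\sinh^2(a(y-1)+b)}&\text{on each cap.}\end{cases}$$

\begin{lemma}\label{lem: caps}
The metric $m$ has a branching measure. Each cap is $m$-isometric to a closed hyperbolic disc of radius $R$, with angular coordinate $ax$.
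\end{lemma}
\begin{proof}
In the coordinate $w=\exp(\sqrt{-1}\,az+a-b)$, a cap is the disc $|w|\leq e^{-b}$, and $m=4|dw|^2/(1-|w|^2)^2$. The hyperbolic sine of its radius is $2e^{-b}/(1-e^{-2b})=1/\sinh b=\sinh R$.

Near $y=1$, write $m=e^{2u}|dz|^2$. From outside the cap, $e^u=\tanh R$ and $\partial_yu=-1$ along $y=1$. From inside, $e^u=a/\sinh b=\tanh R$ and $\partial_yu=-a\coth b=-1$. So $u$ is $C^1$ and piecewise smooth, and $\Delta u$ has no singular part. Finally, $\Delta u=e^{2u}$ on the caps and $\Delta u=(\coth R)^2e^{2u}\geq e^{2u}$ outside them.
\end{proof}

A chord of a cap is a shortcut when compared with the cusp. The next lemma bounds the saving in proportion to the length of the chord, so that it can be summed over any number of passages.

\begin{lemma}\label{lem: chords}
Let two points on the boundary of a cap be at distance $d$ in the hyperbolic disc of Lemma \ref{lem: caps}. Then they are joined, inside the cusp neighbourhood in $X$, by an arc of $\sigma_X$-length at most $\Lambda d$, where
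$$\Lambda=\coth R\,\Big(1+\frac{\log(\pi/2)}R\Big).$$
\end{lemma}
\begin{proof}
Assume that the points are distinct. Let $\theta\in(0,\pi]$ be the angle that they subtend at the center, and put $t=\sin(\theta/2)$. Then $\sinh(d/2)=t\sinh R$. Since $d/2\leq R$ and $\sinh$ is convex, $t\leq d/(2R)$.

The two points have lifts to $\{y=1\}$ at Euclidean distance $\theta/a$. The geodesic between these lifts stays in $\{y\geq1\}$, and its length $d'$ satisfies
$$\sinh\frac{d'}2=\frac\theta{2a}=\coth R\cdot\frac{\arcsin t}t\cdot\sinh\frac d2.$$
The Taylor coefficients of $\arcsin$ are non-negative, so $(\arcsin t)/t\leq1+\beta t^2$ with $\beta=\pi/2-1$. As $\beta<1$, the function $\log(1+\beta t^2)$ is convex on $[0,1]$, and hence $1+\beta t^2\leq(\pi/2)^t$.

For $\kappa\geq1$ and $v\geq0$, we have both $\kappa\sinh v\leq\sinh(v+\log\kappa)$ and $\kappa\sinh v\leq\sinh(\kappa v)$. Apply the first inequality with $\kappa=(\pi/2)^t$, and then the second with $\kappa=\coth R$. This gives
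$$d'\leq\coth R\,\big(d+2t\log(\pi/2)\big)\leq\Lambda d.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Let $\gamma$ be a closed geodesic of $(Y,\sigma)$. It is not contained in a cap, so by analyticity it meets the boundaries of the caps in finitely many points. Each arc of $\gamma$ inside a cap has $m$-length at least the distance $d$ between its endpoints. Replace it with the arc provided by Lemma \ref{lem: chords}. Outside the caps, $\sigma_X$-length equals $\coth R$ times $m$-length, and $\coth R\leq\Lambda$. We obtain a closed curve $\gamma'$ in $X$ with
$$\ell_{\sigma_X}(\gamma')\leq\Lambda\,\ell_m(\gamma)\leq\Lambda\,\ell_\sigma(\gamma),$$
where the second inequality comes from Lemma \ref{lem: caps} and Proposition \ref{prop: domination}.

The caps are discs, so $\gamma'$ is homotopic to $\gamma$ in $Y$. A curve that is inessential in $X$ is inessential in $Y$, and hence $\gamma'$ is essential in $X$. It follows that $\ell_\sigma(\gamma)\geq s/\Lambda$, which is the stated bound. The asymptotic form follows from $R=s/4-\log\pi+o(1)$.
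\end{proof}

\section{From domination to surfaces of prescribed signature}\label{sec4}

\subsection{The correcting surface}
We first construct the surface that will absorb the error in the signature.

\begin{prop}\label{prop: correcting}
There is an absolute constant $h_0$ such that, for all integers $h\geq h_0$ and $1\leq j\leq h^{2/3}$, there is a hyperbolic surface of signature $(h,j)$ with systole at least $\frac43\log h-2$.
\end{prop}
\begin{proof}
All asymptotics are as $h\to\infty$. Put $x=(12h/13)^{1/3}$, and let $M$ be an odd integer within distance $1$ of $12h+60x^2$. By Theorem \ref{thm: WW}, we have $M=p_1^3+\dots+p_{13}^3$ with primes $p_i=(1+o(1))x$. By \eqref{eq: modular systole}, each $X(p_i)$ has systole at least
$$s=4\arccosh\frac{\min_ip_i}2=\frac43\log h-\frac43\log\frac{13}{12}+o(1).$$
For large $h$ we have $s\geq9$, and we glue these thirteen surfaces together by applying Theorem \ref{thmD}(1) twelve times. The result has systole at least $s$. By \eqref{eq: prime signature}, its signature $(G,\nu)$ satisfies
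\begin{align*}
G&=\sum_ig_{p_i}=\frac M{24}-\Big(\frac{13}4+o(1)\Big)x^2=\frac h2-\Big(\frac34+o(1)\Big)x^2,\\
\nu&=\sum_i\nu_{p_i}-24=\Big(\frac{13}2+o(1)\Big)x^2.
\end{align*}
The integer $q=h-(2G-1)$ equals $(\frac32+o(1))x^2$, so $0\leq q\leq\nu/2$ for large $h$. Lemma \ref{lem: covers} now gives a surface of genus exactly $h$ and systole at least $s$, with
$$2\nu-2q=(10+o(1))x^2>h^{2/3}$$
cusps. Fill in all but $j$ of them. By Theorem \ref{thmD}(2), the resulting surface has systole at least
$$\frac43\log h-\frac43\log\frac{13}{12}-4\log\frac\pi2+o(1),$$
uniformly in $j$. To conclude, note that $\frac43\log\frac{13}{12}+4\log\frac\pi2<1.92$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $g_0\geq h_0+1$ so large that $\frac43\log(g_0-1)-2\geq9$. Let $N$, $n$ and $g$ be as in the statement, and put $s=4\arccosh(N/2)$. Since $N\geq6$, we have $7<s\leq4\log N$, and \eqref{eq: signature} gives $g_N\geq1$. Write $n=k\nu_N+r$ with $0\leq r<\nu_N$, and set
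$$(h,j)=\begin{cases}(g,\,n)&\text{if }k=0,\\ \big(g-1-k(g_N-1),\ r+2\big)&\text{if }k\geq1.\end{cases}$$
By \eqref{eq: signature}, $k(g_N-1)\leq(N-6)n/12$. So in both cases
$$h\geq5N^3+g_0-1\qquad\text{and}\qquad1\leq j\leq\nu_N+1\leq N^2\leq h^{2/3}.$$
Proposition \ref{prop: correcting} provides a surface $Z$ of signature $(h,j)$. Since $\frac43\log5>2$,
$$\sys(Z)\geq\tfrac43\log h-2\geq\max\{4\log N,\,9\}\geq\max\{s,9\}.$$
If $k=0$, then $Z$ is the required surface. If $k\geq1$, then Lemma \ref{lem: covers} and \eqref{eq: modular systole} give a cover $W$ of $X(N)$ with signature $(1+k(g_N-1),k\nu_N)$ and systole at least $s$. Theorem \ref{thmD}(1), applied to $W$ and $Z$, yields a surface of systole at least $s$ and signature
$$\big(1+k(g_N-1)+h,\ k\nu_N+j-2\big)=(g,n).\qedhere$$
\end{proof}

\begin{remark}
The arithmetic in Proposition \ref{prop: correcting} is what makes the error term of size $N^3$. The correcting surface is built from a bounded number of modular curves, all of level comparable to $h^{1/3}$. Double covers can adjust its genus only by $O(h^{2/3})$, so the levels must be chosen to bring the genus within that distance of $h$.
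\end{remark}

\section{Horoball packings and the upper bound}\label{sec5}
The known proofs of \eqref{eq: Schmutz} rest on density bounds for disc and horoball packings (see \cite{Sch}, \cite{Ada}, \cite{Bav}). We take the same route and keep track of the defect in the density bound.

Throughout, $X=\Gamma\backslash\HH$ is as in Theorem \ref{thmC}, and $L=2\cosh(\sys(X)/4)$. By Lemma \ref{lem: horoballs}(1), the horoballs $H_\xi(L)$ have disjoint interiors.

\subsection{Voronoi cells}
The \emph{cell} of $\xi$ is the set of points whose signed distance to $H_\xi(L)$ is no larger than their signed distance to any other $H_\eta(L)$. The cells tile $\HH$ in a $\Gamma$-invariant way. Let $A_1,\dots,A_n$ be their areas modulo their stabilizers, with one cell for each cusp. Then
\begin{equation}\label{eq: total area}
A_1+\dots+A_n=2\pi(2g-2+n)=\frac\pi3\,n\tau.
\end{equation}

Fix a cusp, and normalize its horoball to be $\{y\geq1\}$, with stabilizer generated by $z\mapsto z+L$. Any other horoball $H_\eta(L)$ has Euclidean diameter $r^2$ for some $r\leq1$. The points equidistant from the two horoballs form the semicircle with center $\eta$ and radius $r$, and the cell is the region above all such semicircles.

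The complement of the interiors of the horoballs is compact modulo $\Gamma$, so the cell stays above some positive height. Only semicircles with radius bounded from below can therefore contribute to its boundary, and there are finitely many of these in each period. Thus one period of the boundary is a finite union of circular arcs, which we call \emph{sides}, meeting at \emph{vertices}.

\begin{lemma}\label{lem: vertices}
Every vertex has height at most $\sqrt3/2$.
\end{lemma}
\begin{proof}
A vertex of height $y$ is at the same signed distance $d=-\log y$ from three horoballs. Two of their centers are seen from the vertex at an angle $\theta\leq2\pi/3$. The distance between these two horoballs is $2d+2\log\sin(\theta/2)$, and it is non-negative. Hence $y\leq\sin(\theta/2)\leq\sqrt3/2$.
\end{proof}

\begin{lemma}\label{lem: sides}
Let a side have Euclidean width $\omega$, and let $A$ be the hyperbolic area of the region vertically above it. Then
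$$A-\frac\pi3\,\omega\geq0.03\,\|\omega\|.$$
\end{lemma}
\begin{proof}
We have $A=\int dx/y$, where the integral is taken along the side. If the side stays at height at most $\sqrt{31}/6$, then $A\geq6\omega/\sqrt{31}$. The claim follows in this case, because $6/\sqrt{31}-\pi/3>0.03$ and $\omega\geq\|\omega\|$.

Otherwise, by Lemma \ref{lem: vertices}, the side contains the top of its semicircle, whose radius $r$ satisfies $\sqrt{31}/6<r\leq1$. Cut the side at the top, and consider one of the two pieces. Let $w$ be its width and $y\leq\sqrt3/2$ the height of its lower endpoint. Then $w^2=r^2-y^2\geq1/9$, and the area above the piece is
$$A'=\arctan(w/y)=\arcsin(w/r).$$

If $\frac13\leq w\leq\frac12$, then $A'-\frac\pi3w\geq\psi(w)$, where $\psi(w)=\arctan(2w/\sqrt3)-\frac\pi3w$. The function $\psi$ is concave, with $\psi(\frac12)=0$ and $\psi(\frac13)>0.018$. Hence $\psi(w)\geq0.1\,(\frac12-w)$.

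If $w\geq\frac12$, then $A'-\frac\pi3w\geq\arcsin w-\frac\pi3w$. The right hand side is convex, and it vanishes at $\frac12$ with derivative $2/\sqrt3-\pi/3>0.1$.

In both cases, $A'-\frac\pi3w\geq0.1\,|w-\frac12|$. Adding the two pieces gives $A-\frac\pi3\omega\geq0.1\,|\omega-1|\geq0.1\,\|\omega\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
\begin{proof}[Proof of Theorem \ref{thmC}]
The widths of the sides in one period add up to $L$, and $\|\cdot\|$ is subadditive. By Lemma \ref{lem: sides}, $A_i-\frac\pi3L\geq0.03\,\|L\|$ for every $i$. Averaging over the cusps and using \eqref{eq: total area}, we find
$$\frac\pi3\,(\tau-L)\geq0.03\,\|L\|.$$
Thus $L\leq\tau$ and $\|L\|\leq35(\tau-L)$. Consequently, $\|\tau\|\leq\|L\|+(\tau-L)\leq36(\tau-L)$.
\end{proof}

\subsection{Theorem \ref{thmA} and Corollary \ref{corC}}
\begin{proof}[Proof of Theorem \ref{thmA}]
Put $T=12g/n$. Since $\tau\leq T+6$, Theorem \ref{thmC} gives
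$$\sys(g,n)\leq4\arccosh(\tau/2)\leq4\log(T+6)\leq4\log T+2n/g.$$

For the lower bound, set
$$K=5+g_0,\qquad\delta=\frac{KT^3}g=12^3K\,\frac{g^2}{n^3},\qquad N=\Big\lfloor\frac T{1+\delta}\Big\rfloor.$$
As $n\geq g^{2/3}$, we have $\delta\leq12^3K$. If $N<6$, then $T$ is bounded above by an absolute constant and $n/g$ is bounded below by a positive one. In this case the lower bound follows from $\sys(g,n)\geq0$, once $C$ is large.

Suppose that $N\geq6$. Then
$$\frac{(N-6)n}{12}+5N^3+g_0\leq\frac{Nn}{12}+KN^3\leq\frac g{1+\delta}+\frac{\delta g}{(1+\delta)^3}\leq g,$$
so Theorem \ref{thmB} applies. Since $T/(1+\delta)\geq6$, it yields
$$\sys(g,n)\geq4\log(N-1)\geq4\log\Big(\frac T{1+\delta}-2\Big)\geq4\log T-4\delta-\frac{16(1+\delta)}T.$$
The last two terms are $O(g^2/n^3+n/g)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
In both cases, the upper bound is Theorem \ref{thmC}. For the lower bound, take $N=\lfloor t\rfloor\geq6$. If $t=6$, then $g-(N-6)n/12=g\to\infty$. If $t\notin\Z$, then $n\to\infty$ and
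$$g-\frac{(N-6)n}{12}=1+\frac{(\tau-N)n}{12}\to\infty.$$
Either way, Theorem \ref{thmB} eventually applies and gives $2\cosh(\sys(g,n)/4)\geq N$.
\end{proof}

\end{document}
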